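\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{The large-scale limit law of passive scalar intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the statistics of the squared passive scalar at scales $r$ far above the injection scale $L$, in the Kraichnan model with isotropic forcing. For velocity exponent $\xi=2-\gamma$ and dimension $d>2\gamma$, we prove that the coarse-grained square fluctuates with amplitude $(L/r)^\gamma$ and does not become Gaussian. After rescaling, it converges to an explicit quadratic form in the large-scale strain. Its $n$th cumulant is $(L/r)^{n\gamma}$ times an amplitude that factors into a temporal trace and a universal spatial trace. The proof is nonperturbative, is uniform in the diffusivity, and covers Kolmogorov scaling in two and three dimensions. It confirms the predicted decay of the variance and excludes, in this model, the fractal scaling proposed for higher cumulants.
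\end{abstract}
\maketitle

Turbulence carries fluctuations from the scale where they are injected down to the scale where they are dissipated. Above the injection scale there is no such flux, and one may ask how close these large scales come to equilibrium. The question is cleanest for a passive scalar \cite{FGV}, which obeys
\begin{equation}
\partial_t\theta+v\cdot\nabla\theta=\kappa\Delta\theta+f
\label{scalar}
\end{equation}
in an incompressible flow in $d\ge2$ dimensions. The source $f$ acts at a scale $L$, far below the velocity correlation length $L_v$. We study the intensity $\theta^2$ averaged over a scale $L\ll r\ll L_v$,
\[
\theta^{(2)}_r=\int G_r(z)\,\theta^2(z)\,dz,\qquad G_r(z)=r^{-d}G(z/r).
\]
If distant patches of size $L$ were independent, as in a Gibbs state, this average would be asymptotically Gaussian, with variance of order $(L/r)^d$.

Falkovich and Fouxon \cite{FF} found that this picture fails in the Kraichnan model \cite{K68}, where the velocity is Gaussian and white in time, with a structure function of exponent $\xi=2-\gamma\in(0,2)$. From a formal expansion of the four-point function around two distant pairs, they predicted that the covariance of $\theta^2$ decays as $r^{-2\gamma}$. Celani and Seminara \cite{CS} observed the corresponding law $r^{-4/3}$ in simulations of two-dimensional Navier--Stokes turbulence. They also reported that the $n$th cumulant of $\theta^{(2)}_r$ scales as $r^{-4(n-1)/3}$, and inferred a fractal dimension $2/3$. Later work treated anisotropic forcing \cite{CS2} and, perturbatively in $\xi$, large-scale zero modes \cite{MM}. The rigorous results known to us bound the correlation functions without resolving their connected parts \cite{H}, or give Gaussian fluctuations for velocities with short-range correlations \cite{KLM}.

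In this Letter we obtain the entire limit law of $\theta^{(2)}_r$ in the Kraichnan model when $2\gamma<d$. The law is of Rosenblatt type, like that of averaged squares of a Gaussian field with long-range correlations \cite{T,DM}. (A related law occurs for the displacement of a single tracer in Ref.~\cite{KT}.) The idea that distant pairs communicate through their quadrupoles is due to Ref.~\cite{FF}, and expansions of the scalar in iterated integrals of the velocity go back to Ref.~\cite{LR}. Our contribution is to control the remainder in all moments and to identify the limit.

Let $f$ be centered, Gaussian and independent of $v$, with covariance $\chi(x-x')\delta(t-t')$, where $\chi\ne0$ is a radial Schwartz function. The integral of $\chi$ may vanish, as it does for narrow-band forcing, but need not. We build the velocity from localized eddies. Fix a smooth radial function $g\neq0$ supported in the unit ball. An eddy $\omega$ has a size $\lambda$, a center $q$ and a plane $i<j$, and its velocity is
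\[
u_\omega(x)=(e_i\partial_jg-e_j\partial_ig)\big((x-q)/\lambda\big).
\]
Write $d\omega=\lambda^{\xi-d-1}d\lambda\,dq$, with the sum over planes understood, and let $W$ be a white noise in $(t,\omega)$. Then
\[
v(x,t)\,dt=\int_{\lambda>\eta}\hat u_\omega(x)\,W(dt,d\omega),\qquad
\hat u_\omega=u_\omega-u_\omega(0)\,1_{\lambda>R},
\]
and Eq.~\eqref{scalar} is read in the Stratonovich sense. Here $\eta$ is the viscous scale and $L_v=\infty$. The subtraction removes the uniform sweeping by eddies larger than $R$, and we refer to it as the frame $R$.

The structure tensor is $\mathsf d(y)=\frac12\int_{\lambda>\eta}[u_\omega(y)-u_\omega(0)]^{\otimes2}d\omega$. For $\eta=0$, scaling, isotropy and incompressibility make it the Kraichnan tensor. In units where $L=1$, we normalize it as
\[
\mathsf d^0(y)=|y|^\xi\Big[1+\frac{\xi}{d-1}\,(1-\hat y\otimes\hat y)\Big].
\]
We take $0<\kappa\le1$, and $\eta>0$ so small that $\mathsf d^0-\mathsf d\le\kappa$. This holds when $\eta^\xi\le c\kappa$. The separation of two particles is then a diffusion with generator
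\begin{equation}
\cL=\nabla\cdot\mathsf a\nabla,\qquad \mathsf a=2\kappa+\mathsf d,\qquad
\kappa+\mathsf d^0\le\mathsf a\le2\kappa+\mathsf d^0 .
\label{gen}
\end{equation}
Put $P_s=e^{s\cL}$ and $p_s=P_s\delta$. We consider the stationary scalar, obtained by forcing from $t=-\infty$. Its pair correlation $C(y)$ is radial and solves $\cL C=-\chi$.

The limit involves two operators. For traceless symmetric matrices $S$ and $S'$, isotropy allows us to define a number $k(s,\tau)$ by
\begin{equation}
-\int (S'y\cdot\nabla C)\;P_\tau(Sy\cdot\nabla p_s)\,dy=k(s,\tau)\tr(SS').
\label{k}
\end{equation}
Let $K$ be the operator on $L^2(0,\infty)$ with kernel $k(\min(s,s'),|s-s'|)$. Let $S_\omega$ be the symmetric part of $\nabla u_\omega$, and let $M$ be the operator on $L^2(d\omega)$, over all $\lambda>0$, with kernel
\[
M(\omega,\omega')=\int G(z)\tr[S_\omega(z)S_{\omega'}(z)]\,dz .
\]
The strain covariance $\mathsf B(z)=\int S_\omega(z)\otimes S_\omega(0)\,d\omega$ acts on traceless symmetric matrices. Its quadratic form is $S_{ij}S_{kl}\partial_j\partial_l\mathsf d^0_{ik}(z)$, so it is homogeneous of degree $-\gamma$. In terms of it,
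\[
\tr M^n=\int\tr\big[\mathsf B(z_1-z_2)\cdots\mathsf B(z_n-z_1)\big]\prod_{i=1}^nG(z_i)\,dz_i .
\]
We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The symbols $\lesssim$ and $O(\cdot)$ hide constants that may depend on $d,\xi,g,\chi,G$ and the order of the moment, but never on $\kappa$, $\eta$ or any length scale.

\medskip
\noindent\textbf{Theorem.} \emph{Let $2\gamma<d$, let $G$ be a real Schwartz function, and set $Y_r=\theta_r^{(2)}-\langle\theta_r^{(2)}\rangle$. The operators $K$ and $M$ are Hilbert--Schmidt. Denote their eigenvalues by $k_i$ and $\mu_j$. There is $\beta>0$ such that the following hold.}

\emph{(i) For each $r\ge1$, in the frame $R=r$, there is a random variable $X_r$ with $\|r^\gamma Y_r-X_r\|_p\lesssim r^{-\beta}$ for all $p<\infty$. Its law is that of}
\[
X=\tfrac12\sum_{i,j}k_i\mu_j\,(\phi_{ij}^2-1),
\]
\emph{where the $\phi_{ij}$ are independent standard Gaussian variables.}

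\emph{(ii) In every frame, $r^\gamma Y_r$ converges in law to $X$, and its cumulants of order $n\ge2$ are given by}
\begin{equation}
\langle\langle Y_r^{\,n}\rangle\rangle=r^{-n\gamma}\Big[\frac{(n-1)!}{2}\,\tr K^n\,\tr M^n+O(r^{-\beta})\Big].
\label{cum}
\end{equation}

\emph{(iii) As $\kappa\to0$, $K$ converges in Hilbert--Schmidt norm to the operator $K^0$ given by Eq.~\eqref{k0} below, and $K^0\neq0$ for every $\chi$. If $\int_{|y|<\rho}\chi\,dy\ge0$ for all $\rho$, then $(-1)^n\tr(K^0)^n>0$ for all $n\ge2$.}
\medskip

For a filter $G\ge0$ the operator $M$ is positive and nonzero. At small diffusivity, therefore, all even amplitudes in \eqref{cum} are positive and $X$ is not Gaussian. The extra condition in (iii) holds for every $\chi\ge0$, and also for $\chi=-\Delta e^{-|y|^2}$, whose integral vanishes.

The proof starts from the motion of a pair. The time needed to separate to a distance $b$ is $T(b)=b^2/(\kappa+b^\xi)$. It satisfies $2^\gamma\le T(2b)/T(b)\le4$ and $T(b)\le b^\gamma$, and also $T(b)\ge b^\gamma/2$ for $b\ge1$. Nash's argument \cite{nash} gives
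\begin{equation}
\|P_{T(b)}h\|_{L^\infty}\lesssim b^{-d}\|h\|_{L^1}.
\label{ultra}
\end{equation}
We measure functions concentrated at scale $b$ by
\[
|h|_b^2=b^d\int w_b^{2m}h^2\,dy,\qquad w_b(y)=(1+|y|^2/b^2)^{1/2}.
\]
The integer $m$ is suppressed. An inequality between such norms means that for each index on the left it holds with some larger index on the right. Only finitely many inequalities will be chained, and the indices do not depend on $p$.

Since $\mathsf a$ is divergence-free, $|\cL w_b^{2m}|\lesssim w_b^{2m}/T(b)$. Hence $P_sw_b^{2m}\lesssim w_b^{2m}$ for $s\le4T(b)$. Combined with \eqref{ultra}, this gives for $b'\ge b$
\[
|P_{T(b')}h|_{b'}^2\lesssim\|h\|_{L^1}\int w_b^{2m}|h|\,dy\lesssim|h|_b^2 .
\]
Moreover, $h_s=P_sh$ satisfies
\begin{equation}
\frac{d}{ds}\int w_b^{2m}h_s^2=-2\int w_b^{2m}\,\nabla h_s\cdot\mathsf a\nabla h_s+\int h_s^2\,\cL w_b^{2m},
\label{energy}
\end{equation}
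and $|y|^2\le T(b)\,w_b^2\,\mathsf a$. Divide time into the blocks $I_0=[0,T(b_1)]$ and $I_j=[T(b_j),T(b_{j+1})]$, $j\ge1$, where $b_j=2^jb$. Integrating \eqref{energy} over a block, at scale $b_j$, we obtain
\begin{equation}
\sup_{s\in I_j}|P_sh|_{b_j}^2+\frac1{T(b_j)}\int_{I_j}\big|\,|y|\nabla P_sh\big|_{b_j}^2\,ds\lesssim|h|_b^2 .
\label{block}
\end{equation}
The same argument applies to $h=\delta$, with right side $1$, $b_j=2^j$ and $I_j=[T(b_j),T(b_{j+1})]$ for all $j\in\mathbb Z$.

We next bound the scalar itself. Given the velocity, $\theta$ is Gaussian with covariance
\[
\Theta(x,x')=\int_0^\infty ds\int\varrho_s^x\,(\chi*\varrho_s^{x'}),
\]
where $\varrho_s^x$ is the density of a diffusing particle traced back from $x$ for a time $s$. Moments of $\Theta$ involve only separations of particles, whose law is fixed by $\mathsf d$ and $\kappa$. They are therefore translation invariant and the same in every frame. Put $\nu=d/\gamma$, so that $\nu>2$. We claim that
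\begin{equation}
\|\Theta(x,x')\|_p\lesssim1,\qquad\Big\|\int\Theta(x,x')^2dx'\Big\|_p\lesssim1 .
\label{apriori}
\end{equation}

By incompressibility, the unforced evolution and its adjoint contract $L^2$, so $\|\varrho_s^x\|_{L^2}$ never increases. Whatever the density at time $s$, the conditional mean of $\|\varrho^x_{s+\tau}\|_{L^2}^2$ is at most the supremum of the kernel of $P_\tau$. By \eqref{ultra} this is at most $c\tau^{-\nu}$ (compare Ref.~\cite{DGP}). Split $[0,s]$ into $l$ equal intervals. In each of them, the squared norm ends below $2c(s/l)^{-\nu}$ with conditional probability at least $1/2$, and once below it stays there. Thus
\[
\operatorname{Prob}\big\{\|\varrho_s^x\|_{L^2}^2>2c\,l^\nu s^{-\nu}\big\}\le2^{-l},
\]
and $\|\varrho^x_s\|_{L^2}$ is $O(s^{-\nu/2})$ in every $L^p$. As a function of $x'$, the integrand of $\Theta$ is the unforced evolution of $\chi*\varrho_s^x$. Therefore
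\begin{align*}
\|\Theta(x,\cdot)\|_{L^2}&\le\int_0^\infty\min\big(\|\chi\|_{L^2},\,\|\chi\|_{L^1}\|\varrho_s^x\|_{L^2}\big)\,ds,\\
\Theta(x,x)&\le\int_0^\infty\min\big(\|\chi\|_{L^\infty},\,\|\chi\|_{L^1}\|\varrho_s^x\|_{L^2}^2\big)\,ds .
\end{align*}
Both integrals converge in $L^p$ because $\nu>2$. Since $\Theta(x,x')^2\le\Theta(x,x)\Theta(x',x')$, this proves \eqref{apriori}.

These bounds already dispose of the randomness of the forcing. Given $v$, the quantity $\int G_r(x)[\theta^2(x)-\Theta(x,x)]\,dx$ is a centered Gaussian quadratic form, with variance $2\iint G_r(x)G_r(x')\Theta(x,x')^2$. All moments of such a form are controlled by its variance \cite{NP}. By \eqref{apriori}, its $L^p$ norm is $O(r^{-d/2})$, which is negligible compared with $r^{-\gamma}$. It remains to study $\Theta$.

To this end we test $\Theta$ against kernels $A(z,y)$, where $z=(x+x')/2$ and $y=x-x'$. Write
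\[
Q_t[A]=\iint\Theta_t\,A,\qquad\bar Q[A]=\iint C(y)\,A,\qquad\tilde Q_t=Q_t-\bar Q .
\]
For a kernel of width $b$ in $y$ and $R$ in $z$, with $\bar b=\max(b,1)\le R$, define
\[
\|A\|_{b,R}^2=R^d\sum_{l\le m}\int w_R(z)^{2m}\,\big|(R\nabla_z)^lA(z,\cdot)\big|_b^2\,dz,
\qquad
\|A\|'_{b,R}=\|A\|_{b,R}+\big\|\,|y|\nabla_yA\big\|_{b,R}.
\]
The semigroup acts on $y$ only, so \eqref{block} extends to these norms. We say that a random linear functional $F$ has \emph{order} $\alpha$ if, in the frame $R$ and for all $\bar b\le R$ and all even $p$,
\[
\|F[A]\|_p\lesssim\bar b^{-d/2}\,(\bar b/R)^\alpha\,\|A\|_{b,R}.
\]
By \eqref{apriori}, the quantity $b^{-d}\int\Theta^2w_b^{-2d}dy$, at fixed $x$, is $O(\bar b^{-d})$ in $L^p$. The Cauchy--Schwarz inequality in $y$ then gives
\begin{equation}
\Big\|\iint|\Theta A|\Big\|_p\lesssim\bar b^{-d/2}\int dx\,\Big(b^d\int w_b^{2d}A^2\,dy\Big)^{1/2},
\label{cs}
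\end{equation}
and the same holds with $C$ in place of $\Theta$. Now apply Cauchy--Schwarz in $x$, using $w_R(x)\lesssim w_R(z)w_b(y)$. This shows that $\bar Q$ and $\tilde Q$ have order $0$. We shall use the dynamics to raise the order of $\tilde Q$.

An eddy acts on kernels through the antisymmetric operator
\[
\cN_\omega=\bar u\cdot\nabla_z+\delta u\cdot\nabla_y,\qquad
\bar u=\tfrac12[\hat u_\omega(x)+\hat u_\omega(x')],\qquad\delta u=u_\omega(x)-u_\omega(x').
\]
Let $\Lambda=\min(\lambda,R)$. Let $1_\omega$ indicate that the support of the eddy contains $x$ or $x'$, or, when $\lambda>R$, the origin. Then $\int1_\omega\,dq\lesssim\lambda^d$, and for each $l$
\begin{equation}
|(\Lambda\nabla_z)^l\delta u|\lesssim\frac{|y|}{\lambda}\,1_\omega,\qquad
|(\Lambda\nabla_z)^l\bar u|\lesssim\frac R\lambda\,w_R(z)\,w_b(y)\,1_\omega .
\label{eddy}
\end{equation}
The generator of two particles is
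\[
\kappa(\Delta_x+\Delta_{x'})+\tfrac12\int\cN_\omega^2\,d\omega=\cL+\mathcal R,
\qquad
\mathcal R=\tfrac\kappa2\Delta_z+\int\big(\tfrac12\bar u\otimes\bar u:\nabla_z\nabla_z+\bar u\otimes\delta u:\nabla_z\nabla_y\big)\,d\omega .
\]
First-order terms are absent because the eddies are incompressible and uniformly distributed. By homogeneity and parity, eddies with $\lambda<R$ do not contribute to the mixed term. They contribute to the other term a coefficient $O(R^\xi)$ that is independent of $z$. Larger eddies are controlled by \eqref{eddy}. Hence
\begin{equation}
\|\mathcal RA\|_{b,R}\lesssim R^{-\gamma}\|A\|'_{b,R}.
\label{rest}
\end{equation}

It\^o's formula gives
\[
dQ_t[A]=\Big(Q_t[(\cL+\mathcal R)A]+\iint\chi A\Big)dt+\int Q_t[\cN_\omega A]\,W(dt,d\omega)
\]
for Schwartz kernels. Its use is standard here: the coefficients are smooth for $\eta>0$ \cite{Ku}, and \eqref{apriori} provides integrability. Apply it to $Q_t[P_{-t}A]$ on $[-T(R),0]$ and subtract the mean. The result is
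\begin{equation}
\tilde Q_0[A]=J[A]+Z[A]+E[A],
\label{dec}
\end{equation}
where
\begin{align*}
J[A]&=\int_0^{T(R)}\!\!\int\bar Q[\cN_\omega P_sA]\,dW_{s,\omega},\qquad
Z[A]=\int_0^{T(R)}\!\!\int\tilde Q_{-s}[\cN_\omega P_sA]\,dW_{s,\omega},\\
E[A]&=\tilde Q_{-T(R)}[P_{T(R)}A]+\int_0^{T(R)}\tilde Q_{-s}[\mathcal RP_sA]\,ds .
\end{align*}
Here $dW_{s,\omega}$ is the noise at time $-s$, and the stochastic integrals are It\^o integrals in physical time.

The central estimate sums over all eddies of a given size. If $\tilde Q$ has order $\alpha\geq0$, we claim that
\begin{equation}
\lambda^{-d}\int dq\,\|\tilde Q[\cN_\omega A]\|_p^2\lesssim
\frac1{\lambda^2}\Big(\frac\Lambda R\Big)^d\,\bar b^{-d}\Big(\frac{\bar b}\Lambda\Big)^{2\alpha}\|A\|_{b,R}'^{\,2},
\label{key}
\end{equation}
and that the same holds for $\bar Q$ with $\alpha=0$. By \eqref{eddy}, each derivative $(\Lambda\nabla_z)^l\cN_\omega A$ is bounded by $\lambda^{-1}1_\omega$ times terms controlled by $\|A\|'_{b,R}$. There are three cases.

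If $\lambda>R$, apply the hypothesis to the kernel $\cN_\omega A$ and integrate over $q$.

If $\bar b\le\lambda\le R$, apply the hypothesis with $R$ replaced by $\lambda$ and the origin moved to $q$. This is legitimate because the moments of $\Theta$ depend on neither the frame nor the origin. On the support of $1_\omega$ we have $w_\lambda(z-q)\lesssim w_b(y)$, so the new weight is harmless. The change of normalization from $R^d$ to $\lambda^d$ produces the factor $(\lambda/R)^d$.

If $\lambda<\bar b$, use \eqref{cs} for the part of the kernel where $x$ lies in the eddy, and its mirror image for $x'$. Cauchy--Schwarz over the eddy gives a factor $\lambda^d$, and the integral over $q$ gives another. This yields \eqref{key} with $\alpha=0$, which is the stronger bound when $\lambda<\bar b$. The claim is proved.

Suppose now that $\tilde Q$ has order $\alpha\le\gamma/2$. By the Burkholder and Minkowski inequalities,
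\[
\|Z[A]\|_p^2\lesssim\int ds\int d\omega\,\|\tilde Q[\cN_\omega P_sA]\|_p^2 .
\]
Insert \eqref{key} on each time block, and then use \eqref{block}:
\begin{equation}
\|Z[A]\|_p^2\lesssim\|A\|_{b,R}^2\;\sum_jT(b_j)\,\bar b_j^{\,2\alpha-d}
\int_0^\infty\frac{d\lambda}{\lambda^{1+\gamma}}\,\frac{\Lambda^{d-2\alpha}}{R^d}
\lesssim\frac{\bar b^{\,\gamma+2\alpha-d}}{R^{\gamma+2\alpha}}\,\|A\|^2_{b,R}.
\label{Z}
\end{equation}
Both the sum and the integral converge because $\gamma+2\alpha\le2\gamma<d$. Thus $Z$ has order $\alpha+\gamma/2$, and in the same way $J$ has order $\gamma/2$. The tails of the sum and of the integral give a further bound. Discarding the eddies with $\lambda<\epsilon R$ and the times $s>1/\epsilon$ changes $Z[A]$ in $L^p$ by
\begin{equation}
O\big(\epsilon^{\beta_0}R^{-\alpha-\gamma/2}\|A\|_{b,R}\big),\qquad\beta_0=(d-2\gamma)/4 .
\label{tail}
\end{equation}
The same holds for $J[A]$ with $\alpha=0$.

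For $E$, we use order $0$ in the first term, and \eqref{rest} and \eqref{block} in the second:
\[
\|E[A]\|_p\lesssim\Big[R^{-d/2}+\sum_{b_j\le R}\frac{T(b_j)}{R^\gamma}\,\bar b_j^{-d/2}\Big(\frac{\bar b_j}R\Big)^\alpha\Big]\|A\|_{b,R}.
\]
So $E$ has every order that is at most $\alpha+\gamma$ and less than $d/2$.

Starting from $\alpha=0$, Eq.~\eqref{dec} now shows that $\tilde Q$ has order $\gamma/2$. Taking $\alpha=\gamma/2$, we find that \emph{$\tilde Q-J$ has order $\gamma$, and $E$ has an order strictly larger than $\gamma$.}

Isotropy removes $J$. Integration by parts gives
\[
\bar Q[\cN_\omega A]=-\iint A\;C'(|y|)\;\hat y\cdot\delta u .
\]
If $A$ is radial in $y$, the integral over $\hat y$ is proportional to the flux of $u_\omega$ through a sphere centered at $z$, which is zero. Hence \emph{$J$ vanishes on radial kernels.}

We can now identify the limit. Take $R=r$ and $A=G_r(z)\delta(y)$, so that $P_sA=G_rp_s$. Equation~\eqref{dec} extends to this kernel by applying it to $G_rp_{s_0}$ and letting $s_0\to0$, since $\Theta$ is continuous and the bounds are uniform in $s_0$. The kernel is radial. Therefore $Y_r=Z[A]$, up to an error $O(r^{-\gamma-\beta_1})$ for some $0<\beta_1\le\gamma/2$. By \eqref{tail}, we may restrict $Z[A]$ to $\lambda>\epsilon r$ and $s<1/\epsilon$, at a cost $O(\epsilon^{\beta_0}r^{-\gamma})$. The parameter $\epsilon$ will be a small negative power of $r$. In what follows, $N$ denotes exponents that do not depend on $p$.

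The remaining eddies are smooth on the scale of the pair, and we approximate $\cN_\omega$ by
\[
\cN^0_\omega=\hat u_\omega(z)\cdot\nabla_z+[(y\cdot\nabla)u_\omega(z)]\cdot\nabla_y .
\]
Taylor's formula gives $|\bar u-\hat u_\omega(z)|\lesssim|y|/\lambda$ and $|\delta u-(y\cdot\nabla)u_\omega(z)|\lesssim|y|^2/\lambda^2$. Each derivative $r\nabla_z$ of an eddy costs at most $1/\epsilon$. For any kernel $A_1$, it follows that
\begin{equation}
\int_{\lambda>\epsilon r}\Big[\|\cN_\omega^0A_1\|_{b,r}^2+\frac{r^2}{b^2}\|(\cN_\omega-\cN_\omega^0)A_1\|_{b,r}^2\Big]d\omega
\lesssim\epsilon^{-N}r^{-\gamma}\|A_1\|_{b,r}'^{\,2}.
\label{taylor}
\end{equation}
The bound also holds for each of the two terms of $\cN^0_\omega$ separately. On the blocks that we have kept, $b_j\lesssim\epsilon^{-1/\gamma}$. Since $\tilde Q$ has order $\gamma/2$, replacing $\cN_\omega$ by $\cN^0_\omega$ in $Z[A]$ costs $O(\epsilon^{-N}r^{-\gamma-1})$. What remains is $\tilde Q_{-s}$ applied to
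\[
\cN_\omega^0(G_rp_s)=p_s\,\hat u_\omega\cdot\nabla G_r+A_{s,\omega},\qquad
A_{s,\omega}=G_r(z)\,S_\omega(z)y\cdot\nabla p_s .
\]
Apply \eqref{dec} once more, now at time $-s$ and in the same frame. The first kernel is radial, so $J$ vanishes on it. Since $\tilde Q-J$ has order $\gamma$, Eq.~\eqref{taylor} allows us to replace the whole integrand by $J[A_{s,\omega}]$, at a cost $O(\epsilon^{-N}r^{-3\gamma/2})$.

The variable $J[A_{s,\omega}]$ is an integral over a second eddy $\omega'$ acting at the earlier time $-s-\tau$. Restrict it to $\lambda'>\epsilon'r$ and $\tau<1/\epsilon'$, where $\epsilon'\le\epsilon$. By \eqref{tail} and \eqref{taylor}, the cost in $Z[A]$ is $O(\epsilon^{-N}\epsilon'^{\beta_0}r^{-\gamma})$. Then replace $\cN_{\omega'}$ by $\cN^0_{\omega'}$, at a cost $O(\epsilon'^{-N}r^{-\gamma-1})$. The term $\hat u_{\omega'}\cdot\nabla_z$ integrates to zero by incompressibility. In the other term, integration by parts in $y$ and the definition \eqref{k} give
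\[
\bar Q[\cN^0_{\omega'}P_\tau A_{s,\omega}]=k(s,\tau)\,M_r(\omega,\omega'),
\]
where $M_r$ is $M$ with $G_r$ in place of $G$. We have thus reached a truncated version of $r^{-\gamma}X_r$, where
\begin{equation}
X_r=r^\gamma\int_{s,\tau>0}\iint k(s,\tau)\,M_r(\omega,\omega')\,dW_{s+\tau,\omega'}\,dW_{s,\omega}.
\label{X}
\end{equation}
In \eqref{X} eddies of all sizes are included, those below $\eta$ being supplied by the unused part of $W$.

It remains to remove the truncations. Equation~\eqref{k} can be written as
\[
k(s,\tau)\tr(SS')=\int C\;S'y\cdot\nabla P_\tau(Sy\cdot\nabla p_s)\,dy,
\]
and \eqref{apriori} implies $|\int Ch|\lesssim\bar b^{-d/2}|h|_b$. Use \eqref{block} twice, first for $\delta$ and then for $Sy\cdot\nabla p_s$. With $b_j=2^j$, this gives
\begin{equation}
\iint k^2\,ds\,d\tau\lesssim\sum_{i\le j}T(b_i)\,T(b_j)\,\bar b_j^{-d}\lesssim\sum_{j\in\mathbb Z}b_j^{2\gamma}\,\bar b_j^{-d}<\infty .
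\label{HS}
\end{equation}
The same sum shows that the region $\max(s,\tau)>1/\epsilon$ contributes $O(\epsilon^{2\beta_0})$, and the region $s<\epsilon$ contributes $O(\epsilon)$.

For the spatial factor, $\iint M_r^2\,d\omega\,d\omega'=\iint G_r(z)G_r(z')\tr\mathsf B(z-z')^2=O(r^{-2\gamma})$. The part of $\mathsf B(z)$ due to eddies smaller than $\epsilon r$ is $O(|z|^{-\gamma})$ and vanishes for $|z|>2\epsilon r$. These eddies therefore contribute $O(\epsilon^{d-2\gamma}r^{-2\gamma})$. Since $X_r$ is a Gaussian quadratic form, the truncations change it by $O(\epsilon^{\beta_0})$ in every $L^p$. Collecting the errors, we have
\[
\|r^\gamma Y_r-X_r\|_p\lesssim\epsilon^{\beta_0}+\epsilon^{-N}\epsilon'^{\beta_0}+\epsilon'^{-N}r^{-\beta_1}.
\]
Choose $\epsilon'=\epsilon^{1+N/\beta_0}$, and let $\epsilon$ be a sufficiently small negative power of $r$. The right side is then $O(r^{-\beta})$.

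Rescaling $\lambda$ and $q$ by $r$ shows that the law of $X_r$ does not depend on $r$. It is the law of one half of the double Wiener integral with kernel $K\otimes M$. Diagonalizing $K$ and $M$ turns this integral into $X$, whose $n$th cumulant is $\frac12(n-1)!\sum_{i,j}(k_i\mu_j)^n$ \cite{NP}. This proves (i). The moments of $Y_r$ are the same in every frame, and $X$ is determined by its moments because it has a finite exponential moment. This proves (ii).

We turn to the inviscid limit. As $\kappa\to0$, $k$ converges in $L^2$ to the function $k^0$ defined by \eqref{k} with $\mathsf a=\mathsf d^0$ \cite{limit}. This function can be computed. In the variable $\zeta=|y|^\gamma/\gamma^2$, the radial generator is $\zeta\partial_\zeta^2+\nu\partial_\zeta$, and
\[
p_s\,dy=\frac{\zeta^{\nu-1}e^{-\zeta/s}}{\Gamma(\nu)\,s^\nu}\,d\zeta .
\]
In the quadrupolar sector, the generator has the additional term $-a(a+\nu-1)/\zeta$, where $a>0$ solves
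\[
a(a+\nu-1)=\frac{2d\,(d+1-\gamma)}{(d-1)\gamma^2}.
\]
The number $\gamma a$ is the known exponent of the quadrupolar zero mode \cite{FF}. Conjugation by $\zeta^a$ removes the additional term and replaces $\nu$ by $\nu+2a$. The resulting squared Bessel process, started at $\zeta$, has at time $\tau$ a Gamma law of scale $\tau$. Its shape is $\nu+2a$ plus a Poisson variable of mean $\zeta/\tau$. The angular average in \eqref{k} gives a factor $2/[d(d+2)]$, and summing the Poisson series gives
\begin{equation}
k^0(s,\tau)=\frac{2\gamma^2\,\Gamma(\nu+a+1)}{d(d+2)\,\Gamma(\nu)\,\Gamma(\nu+2a)}\,\frac{\tau}{(s+\tau)^{\nu+1}}
\int_0^\infty\zeta^\nu\,\frac{dC}{d\zeta}\,e^{-\zeta/\tau}\,\sigma^a\,{}_1F_1(\nu+a+1;\nu+2a;\sigma)\,d\zeta,
\label{k0}
\end{equation}
where $\sigma=s\zeta/[\tau(s+\tau)]$.

By its definition, $k^0$ is continuous up to $\tau=0$. There it is proportional to $s^{-\nu-1}\int\zeta^{\nu+1}(dC/d\zeta)\,e^{-\zeta/s}d\zeta$. By uniqueness of the Laplace transform, this vanishes identically only if $C$ is constant, which would force $\chi=0$. Hence $K^0\ne0$. Finally, integrating $\cL C=-\chi$ over a ball shows that $dC/d\zeta$ has the sign opposite to that of $\int_{|y|<\rho}\chi$. Under the condition in (iii), Eq.~\eqref{k0} then gives $k^0<0$ everywhere, so $\tr(K^0)^n$ has the sign $(-1)^n$. This completes the proof of the theorem.

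The exponent $2\gamma$ cannot extend beyond the threshold. For $\gamma>d/2$ and $G\ge0$, the randomness of the forcing alone gives $Y_r$ a variance of at least $2\iint G_r(x)G_r(x')\,C(x-x')^2$, by Jensen's inequality. At fixed $\kappa$ this is bounded below by a multiple of $r^{-d}$, which exceeds $r^{-2\gamma}$. We have not determined the limit law for $\gamma\ge d/2$.

We close with the physical content of the result. A large eddy subjects all the patches of scalar inside it to the same weak strain. One action of this strain cannot change their mean intensity, but it gives each of them a quadrupole. A second action converts the quadrupole into a change of intensity, with response function $k$. All patches respond together, so spatial averaging does not restore Gaussian statistics. In a cumulant, each point carries two factors of strain, and these close into a ring of $n$ covariances. Indeed, polarizing \eqref{cum} in $G$ shows that, as a distribution at large scales,
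\[
\langle\langle\theta^2(z_1)\cdots\theta^2(z_n)\rangle\rangle\simeq\tfrac12\tr K^n\sum\tr\big[\mathsf B(z_{i_1}-z_{i_2})\cdots\mathsf B(z_{i_n}-z_{i_1})\big],
\]
where the sum runs over the $(n-1)!$ cyclic orders. The forcing and the diffusivity enter only through $\tr K^n$, so the dependence on the geometry is universal. For $n=2$ this is the law $r^{-2\gamma}$ of Ref.~\cite{FF}, with its amplitude. Under the condition in (iii) the skewness is negative at small diffusivity, as one expects if strain depletes the intensity.

For $d=2$ and $\gamma=2/3$, the $n$th cumulant scales as $r^{-2n/3}$. This agrees with the law $r^{-4(n-1)/3}$ of Ref.~\cite{CS} only at $n=2$. At fourth order it gives $r^{-8/3}$ instead of $r^{-4}$. The fractal law would make the normalized cumulants vanish as $r\to\infty$, whereas here the excess kurtosis tends to
\[
12\,\frac{\tr K^4}{(\tr K^2)^2}\,\frac{\tr M^4}{(\tr M^2)^2}>0 .
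\]
Our proof uses the absence of time correlations, and it does not decide which behavior holds in a Navier--Stokes flow. Measuring this kurtosis as a function of $r$ would distinguish the two.

\end{document}
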